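\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tG}{\widetilde G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Triality and Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
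We give a short proof of the weak spin lifting from $\GSp_6$ to $\GL_8$ and of
the tensor product lifting from $\GL_2\times\GSp_4$ to $\GL_8$, both due to
Chenevier and Gan. A single trace formula argument yields the two liftings
together. It uses no theta correspondence and no theory of packets, and it
applies to all automorphic representations.
\end{abstract}

\maketitle

\section{\bf Introduction}

Happy families, we are told, are all alike.\footnote{With apologies to Tolstoy.}
In the Langlands program the happy families are the automorphic ones, and in
this note we prove two cases of functoriality by examining what an unhappy
family would do to the trace formula.

Both cases come from the symmetries of the Dynkin diagram $D_4$. The symmetry of
order $3$, triality, shows that a half-spin representation maps $\GSpin_8(\C)$
onto the classical group $\GSO_8(\C)$. A symmetry of order $2$ singles out two
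subgroups of $\GSpin_8(\C)$, of types $B_3$ and $B_1\times B_2$. On the first,
the half-spin representation becomes the spin representation; on the second, it
becomes a tensor product.

\subsection{\bf Langlands functoriality}
Let $k$ be a number field with ad\`ele ring $\A$. Our reductive groups are
connected and, unless we say otherwise, split. A \emph{family} in the dual group
$L^\vee$ of such a group $L$ is a collection $c=(c_v)$ of semisimple conjugacy
classes, indexed by almost all places of $k$. It is \emph{automorphic} if it
agrees almost everywhere with the family $c(\pi)$ of Satake parameters of an
automorphic representation $\pi$ of $L(\A)$. We call a morphism $\rho$ of dual
groups \emph{functorial} if it carries automorphic families to automorphic
families. An automorphic representation with family $\rho(c(\pi))$ is a
\emph{weak lifting} of $\pi$.

\begin{thm}\label{T:main}
\textup{(i)} The spin representation $\GSpin_7(\C)\to\GL_8(\C)$ is functorial.
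Thus every automorphic representation of $\GSp_6$, and in particular of
$\PGSp_6$, has a weak spin lifting to $\GL_8$.

\smallskip
\textup{(ii)} The tensor product $\GL_2(\C)\times\GSp_4(\C)\to\GL_8(\C)$ is
functorial. In particular, the weak Rankin--Selberg lifting from
$\GL_2\times\GL_4$ to $\GL_8$ exists for representations of symplectic type.
\end{thm}

This contains the main theorem of Chenevier and Gan \cite[Thm.~1.1]{CG} and its
extension to arbitrary central characters \cite[\S6]{CG}. In (i) they assume
that the restriction to $\Sp_6$ has a generic A-parameter, except for Siegel
modular forms of level one. We have not seen the general case of (i) elsewhere.

\subsection{\bf Triality and the trace formula}
The idea of following a lifting to $\GSO_8$ by triality comes from \cite{CL} and
\cite{CG}, and we keep it. The expensive step in \cite{CG} is the lifting to
$\GSO_8$. For (i), Arthur's classification \cite{A}, automorphic descent and
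Xu's packets for similitude groups \cite{X1,X2} are used to replace the given
representation by a globally generic one. The latter has a nonzero theta lift,
whose Satake parameters are then computed. For (ii), the lifting is a theorem of
Xu, which rests on \cite{A} and on the stable twisted trace formula for
$\GSO_{2n}$.

We apply that trace formula directly. For $\GSO_8$ it has just two endoscopic
terms, one for each part of the theorem. If a family has no lifting to $\GL_8$,
its contribution to the twisted side is zero, and its contributions to the two
endoscopic terms are sums of characters with nonnegative coefficients. So we
only have to show that such sums cannot cancel.

This scheme is Arthur's \cite[\S\S3.4--3.5]{A}, and Shin \cite{Sh} separated it
from the rest of the classification. Gan \cite{G} and Gan--Shin--Takanashi
\cite{GST} apply it to the automorphism of order $3$, obtaining liftings from
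$\GL_3$ and $\mathrm G_2$. The absence of cancellation is proved in
\cite[Prop.~3.5.1]{A} for twisted $\GL_N$, and in \cite[Thm.~A]{GST} for any
pinned automorphism, by way of the Langlands classification, $R$-groups and
elliptic characters. We use neither result. Our two endoscopic groups are split
and one contains the other, and this allows the short direct argument of
\S\ref{S:pos}, based on an explicit test function.

Two deep theorems remain as inputs. One is the weak transfer from general spin
groups to general linear groups \cite{CFK}, a form of which is also the last
step in \cite{CG}. The other is the stabilisation of the twisted trace formula
\cite{MW}, which underlies \cite{A,X1,X2}. It assumes the twisted weighted
fundamental lemma, now proved in a preprint of Halleck-Dub\'e \cite{HD}. For
globally generic representations the proof of (i) in \cite{CG} avoids the trace
formula, whereas ours does not. We do not discuss the local refinements or the
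arithmetic applications given there.

\section{\bf Triality and Two Endoscopic Groups}

\subsection{\bf Known liftings}
We shall use the following two theorems.
\begin{itemize}
\item[(F1)] A family in $L^\vee$ is automorphic if and only if it comes from a
cuspidal representation of a Levi subgroup of $L$ \cite{L}. Hence a direct sum
of functorial representations is functorial.
\item[(F2)] The standard representations of $\GSp_{2n}(\C)$ and $\GSO_{2n}(\C)$,
the dual groups of $\GSpin_{2n+1}$ and $\GSpin_{2n}$, are functorial
\cite[Thm.~0.1]{CFK}.
\end{itemize}
The next lemma is well known.

\begin{lemma}\label{L:pull}
A morphism $\rho:L^\vee\to L'^\vee$ whose image contains the derived group of
$L'^\vee$ is functorial.
\end{lemma}

\begin{proof}
The map $\rho$ is dual to a morphism $\phi:L'\to L$ with normal image, and
conjugation lifts to an action of $L$ on $L'$ through $L'_{\rm ad}$. Let
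$\varphi$ be a nonzero automorphic form on $L$ which is a spherical Hecke
eigenvector with parameter $c_v$ for almost all $v$. After translating and
differentiating, we may assume $\varphi(1)\ne0$. Then $\varphi\circ\phi$ is a
nonzero automorphic form on $L'$.

Let $h$ be a measure in the spherical Hecke algebra of $L'(k_v)$. By the Cartan
decomposition it is fixed by $L(\cO_v)$, so $\phi_*h$ acts on spherical vectors
through the spherical Hecke algebra of $L(k_v)$. For almost all $v$ it therefore
acts on $\varphi$ by the same scalar as on the spherical vector of the principal
series with parameter $c_v$. That vector pulls back under $\phi$ to the
spherical vector of the principal series with parameter $\rho(c_v)$. Hence
$\varphi\circ\phi$ is an eigenvector with parameter $\rho(c_v)$.
\end{proof}

\subsection{\bf The twisted space}\label{SS:space}
Let $G=\GSO_8$, so that $G^\vee=\GSpin_8(\C)$. Its diagonal torus $T$ consists
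of the elements
\[ t={\rm diag}(t_1,\dots,t_4,\lambda/t_4,\dots,\lambda/t_1), \]
where $\lambda$ always denotes the similitude factor. Exchanging the two middle
basis vectors defines an involution $\theta$ of $G$ which preserves a pinning.
Put $\tG=G\rtimes\theta$. The map
\[ N:T\longrightarrow T'=T/(1-\theta)T \]
forgets $t_4$. It identifies $T'$ with the diagonal torus of $\GSp_6$, and the
$\theta$-fixed part $W$ of the Weyl group of $G$ with the Weyl group of
$\GSp_6$. We write cocharacters of $T'$ as $(a_1,a_2,a_3;l)$ in the coordinates
$(t_1,t_2,t_3;\lambda)$, and let $e_1,e_2,e_3$ be the first three basis vectors.
Set
\[ H_1=\GSp_6,\qquad
H_2=\{(g_1,g_2)\in\GL_2\times\GSp_4:\ \det g_1=\lambda(g_2)\}, \]
so that $T'\subset H_2\subset H_1$. Weil groups are denoted by $\cW$.

\begin{lemma}\label{L:endo}
Over $k$ or any of its completions, $\tG$ (with trivial twisting character) has
exactly two classes of elliptic endoscopic data. Their groups are $H_1$ and
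$H_2$, and their $L$-embeddings are inclusions
$H_i^\vee\times\cW\subset G^\vee\times\cW$, where $H_1^\vee=\GSpin_7(\C)$ and
$H_2^\vee$ is the image of $\GSpin_3(\C)\times\GSpin_5(\C)$.
\end{lemma}

\begin{proof}
A datum \cite[I.1.5, VI.3.1]{MW} consists of a semisimple element
$\tilde s\in G^\vee\theta^\vee$, with centraliser $C$ in $G^\vee$, and an
extension $\mathcal H\subset G^\vee\times\cW$ of $\cW$ by $C^0$. It commutes
with $\tilde s$ up to a locally trivial central cocycle, and such a cocycle
equals $1$ because $G$ is split. Now $G^\vee=\C^\times\cdot\Spin_8(\C)$ and
$\tilde s$ centralises $\C^\times$. A semisimple automorphism of a simply
connected group has connected fixed group \cite[\S8]{St}. So $C$ is connected
and $\mathcal H=C\times\cW$.

The datum is elliptic when the image of $\tilde s$ in
$\mathrm O_8(\C)\smallsetminus\SO_8(\C)$ has no eigenvalues other than $\pm1$.
Up to sign, their multiplicities are $(7,1)$ or $(5,3)$, which gives the two
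classes. In the first case the roots of $C$ are all the $\pm e_j$ and
$\pm e_j\pm e_m$; in the second they are the $\pm e_j$ and $\pm e_2\pm e_3$.
These are the coroots of $H_1$ and $H_2$.
\end{proof}

\subsection{\bf Application of triality}
Let $r$ be a half-spin representation of $G^\vee$. Its weights on $T'^\vee$ are
the eight vertices of a cube:
\[ (a_1,a_2,a_3;1),\qquad a_j\in\{0,1\}. \]
Thus $r$ restricts to the spin representation of $H_1^\vee$, and pulls back to
the tensor product on
$\GSpin_3(\C)\times\GSpin_5(\C)=\GL_2(\C)\times\GSp_4(\C)$.

Call a split group $L$ \emph{small} if it is given with inclusions
$T'^\vee\subset L^\vee\subsetneq H_i^\vee$, for $i=1$ or $2$. Proper Levi
subgroups of the $H_i$ are small, and so are Levi subgroups of small groups.

\begin{prop}\label{P:easy}
The representation $r$ of $G^\vee$ is functorial. So is its restriction to
$L^\vee$ for every small group $L$.
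\end{prop}

\begin{proof}
By triality, $r$ maps $G^\vee$ onto $\GSO_8(\C)$. The first assertion follows
from Lemma~\ref{L:pull} and (F2).

Let $L$ be small, and let $J$ be the set of $j$ such that $e_j$ is not a root of
$L^\vee$. It is nonempty, since $T'^\vee$ and the short root subgroups generate
$H_i^\vee$. If $\pm e_j\pm e_m$ is a root of $L^\vee$, its reflection sends
$e_j$ to $\pm e_m$, so $J$ contains both or neither of $j$ and $m$. Adding a
root of $L^\vee$ therefore preserves the parity of $\sum_{j\in J}a_j$, and
$r|_{L^\vee}$ is the sum of two representations of dimension $4$.

In an irreducible constituent of dimension $n\le4$, the derived group of
$L^\vee$ acts through $\SL_n$, $\Sp_4$ or $\SO_4$. Indeed, the only other
possibilities are the symmetric square and cube of $\SL_2$, and no three
vertices of a cube are collinear. So the constituent maps $L^\vee$ to
$\GL_n(\C)$, $\GSp_4(\C)$ or $\GSO_4(\C)$, with image containing the derived
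group. We conclude by Lemma~\ref{L:pull}, (F2) and (F1).
\end{proof}

\section{\bf Positivity}\label{S:pos}

\subsection{\bf Transfer on the split torus}
Let $F$ be a completion of $k$. As in \cite[I.2.4]{MW}, test functions carry a
Haar measure and orbital integrals are normalised by the Weyl discriminant. We
write $f^{H_i}$ for a transfer to $H_i(F)$ of $f\in C_c^\infty(\tG(F))$. We use
the transfer factors $\Delta_i$ attached to the pinning \cite[\S5.3]{KS}. Their
product over all places is the canonical ad\`elic factor, and at almost all
places they are the factors of the fundamental lemma.

Call $\delta\in T'(F)$ \emph{regular} if its stabiliser in $W$ is trivial. If
$t\in T(F)$ and $N(t)$ is regular, then $t\theta$ is strongly regular, and the
stable classes of $H_i(F)$ corresponding to it are those of the $wN(t)$,
$w\in W$. We have
\begin{equation}\label{E:one}
\Delta_i(wN(t),t\theta)=1\qquad\text{for all }w\in W.
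\end{equation}
To see this, note that $w$ has a $\theta$-fixed representative in $G(F)$. So
$t\theta$ is conjugate to $w(t)\theta$, and we may assume $w=1$. The tori
involved are split, so $\Delta_{\rm I}=1$. We may take trivial $\chi$-data, so
$\Delta_{\rm II}=1$. Finally, $\Delta_{\rm III}$ is the value at $t$ of the
character which compares the two embeddings of ${}^LT'$ in ${}^LG$, through
${}^LH_i$ and through the fixed group of $\theta^\vee$. By Lemma~\ref{L:endo}
both are the obvious inclusion, so $\Delta_{\rm III}=1$.

\subsection{\bf Finite places}
Assume that $F$ is non-Archimedean, with valuation ring $\cO$. Let $K$ be a
principal congruence subgroup of $\GSp_6(\cO)$.

\begin{prop}\label{P:finite}
There is a function $f\in C_c^\infty(\tG(F))$ with transfers $h_1,h_2$ such
that $\tr\tau(h_i)\ge0$ for every irreducible representation $\tau$ of $H_i(F)$,
$i=1,2$. The inequality is strict if $\tau$ has a nonzero vector fixed by
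$K\cap H_i(F)$.
\end{prop}

We first recall which pairs $(h_1,h_2)$ are transfers. All Levi subgroups below
contain $T'$, and $\dot w\in\GSp_6(\cO)$ denotes a representative of $w\in W$.
A Levi subgroup $M$ of $H_i$ is an elliptic endoscopic group of a Levi subspace
$\widetilde M$ of $\tG$, and it is relevant because it contains $T'$. By
\cite[I.4.11]{MW}, a pair is a transfer if and only if its stable constant terms
correspond under every equivalence $(\widetilde M,M)\to(\widetilde M',M')$
between such data, including the self-equivalences.

Such an equivalence is given by an element of $G^\vee$ conjugating $M^\vee$ to
$M'^\vee$ \cite[I.3.2]{MW}. We may assume that it normalises $T'^\vee$. It then
induces some $w\in W$, and $M'=\dot wM\dot w^{-1}$ inside $\GSp_6$. Stable
orbital integrals on $M$ and $M'$ are matched by conjugating by $\dot w$ and
multiplying by the ratio of the two transfer factors. This ratio is a constant
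times a character of $M(F)$ \cite[I.2.5]{MW}. By \eqref{E:one} it is $1$ on
$T'(F)$, hence on $M(F)$, which is generated by $T'(F)$ and root subgroups. So
the following condition is sufficient for $(h_1,h_2)$ to be a transfer.

\begin{itemize}
\item[(C)] Whenever $M$ is a Levi subgroup of $H_i$ and $M'=\dot wM\dot w^{-1}$
is a Levi subgroup of $H_j$, conjugation by $\dot w$ matches the orbital
integrals of the constant terms $(h_i)_M$ and $(h_j)_{M'}$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{P:finite}]
Let $M$ be a Levi subgroup of $H_1$ or $H_2$, possibly the whole group. For a
representation $\tau$ of $M(F)$ of finite length, put
$d(\tau)=\dim\tau^{K\cap M(F)}$. Let $P$ be a parabolic subgroup of $M$
containing $T'$, and $\sigma$ a representation of its Levi factor. Since
$M(F)=P(F)M(\cO)$ and $M(\cO)$ normalises $K$, we have
\begin{equation}\label{E:ind}
d(\Ind_P^M\sigma)=\bigl|P(F)\backslash M(F)/(K\cap M(F))\bigr|\cdot d(\sigma).
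\end{equation}

For irreducible $\tau$, let $\tau^+$ be the representation of $M(F)$ obtained by
normalised induction from the supercuspidal support of $\tau$; it is well
defined up to semisimplification. By \eqref{E:ind}, $d(\tau^+)$ depends only on
the Bernstein component of $\tau$. The idempotent of $K\cap M(F)$ is a finite
sum of its projections to the Bernstein components \cite{B}. Divide each nonzero
projection by the corresponding number $d(\tau^+)$, and call the sum $h^M$. Then
\[ \tr\tau(h^M)=\frac{d(\tau)}{d(\tau^+)}\qquad\text{for all irreducible }\tau, \]
where $0/0$ is read as $0$.

The functions $h_i=h^{H_i}$ have the required positivity. If $\tau$ is an
irreducible representation of a Levi subgroup $M$ of $H_i$, all constituents of
the induced representation $\Ind\tau$ of $H_i(F)$ have the supercuspidal support
of $\tau$. So \eqref{E:ind} gives
\[ \tr(\Ind\tau)(h_i)=\frac{d(\Ind\tau)}{d(\Ind\tau^+)}
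=\frac{d(\tau)}{d(\tau^+)}=\tr\tau(h^M). \]
Thus $(h_i)_M$ and $h^M$ have the same traces, and hence the same orbital
integrals \cite[Thm.~0]{K}. The function $h^M$ depends only on $M$ and $K$, and
$\dot w$ normalises $K$. Therefore (C) holds.
\end{proof}

\subsection{\bf Archimedean places}
Put $k_\infty=\prod_{v\mid\infty}k_v$ and $W_\infty=\prod_{v\mid\infty}W$.

\begin{prop}\label{P:infinite}
For $i=1,2$, let $\Theta_i$ be a stable distribution on $H_i(k_\infty)$ which is
a finite linear combination of irreducible characters with nonnegative
coefficients. Assume that
\[ \Theta_1(f^{H_1})+\Theta_2(f^{H_2})=0 \]
for all $f\in C_c^\infty(\tG(k_\infty))$ which are finite under a maximal
compact subgroup. Then all the coefficients are zero.
\end{prop}

\begin{proof}
Let $D_i$ be the Weyl discriminant of $H_i(k_\infty)$. The function
$\Phi_i=|D_i|^{1/2}\Theta_i$ is locally bounded, and analytic on the regular
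set. By Weyl's integration formula, $\Theta_i(f^{H_i})$ is obtained by
integrating the orbital integrals of $f$, for a positive measure, against the
function $\gamma\mapsto\sum_\delta\Delta_i(\delta,\gamma)\Phi_i(\delta)$. Here
$\delta$ runs over the stable classes corresponding to $\gamma$. This expression
is continuous in $f$, so the hypothesis holds for all $f$. Take $f$ supported
near a strongly regular element $t\theta$. By \eqref{E:one} we obtain, with
constants $b_1,b_2>0$,
\begin{equation}\label{E:sym}
\sum_{w\in W_\infty}\bigl(b_1\Phi_1(w\delta)+b_2\Phi_2(w\delta)\bigr)=0
\qquad\text{for all regular }\delta\in T'(k_\infty).
\end{equation}

Let $X\in\mathfrak a=\bigoplus_{v\mid\infty}X_*(T')\otimes\R$ have trivial
stabiliser in $W_\infty$. Let $\fn$ be the sum of the root spaces of
$\mathrm{Lie}(H_i(k_\infty))_\C$ on which $X$ is negative, and $\rho_\fn$ the
half sum of its roots. For an irreducible Harish-Chandra module $\tau$ with
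character $\Theta_\tau$, the spaces $\mathrm H_p(\fn,\tau)$ have finite
dimension, and Osborne's formula \cite[Thm.~3.6]{HS} states that, for $u>0$,
\[ (|D_i|^{1/2}\Theta_\tau)(\exp uX)=e^{-u\rho_\fn(X)}\sum_p(-1)^p
\tr\bigl(\exp uX\mid \mathrm H_p(\fn,\tau)\bigr). \]
We have $\mathrm H_0(\fn,\tau)\ne0$ by Casselman's subrepresentation theorem.
Moreover, every $\mathfrak a$-weight of $\mathrm H_p(\fn,\tau)$ with $p>0$ is a
weight of $\mathrm H_0(\fn,\tau)$ plus a nonempty sum of roots of $\fn$
\cite[Prop.~2.32]{HS}. So the right-hand side is a nonzero finite sum
$\sum_\mu c_\mu e^{\mu u}$ in which the terms with largest ${\rm Re}\,\mu$ have
positive coefficients.

This property is preserved under nonempty linear combinations with positive
coefficients. It holds for every $wX$ in place of $X$. If some coefficient of
$\Theta_1$ or $\Theta_2$ were nonzero, the left-hand side of \eqref{E:sym} at
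$\delta=\exp uX$ would thus be a nonzero function of $u$.
\end{proof}

\section{\bf The Spin and Rankin--Selberg Liftings}

Theorem~\ref{T:main} will follow at once from the next statement.

\begin{thm}\label{T:H}
For $i=1,2$, the restriction of $r$ to $H_i^\vee$ is functorial.
\end{thm}

\subsection{\bf The stable trace formula}
Let $V$ be a finite set of places, containing the Archimedean ones and the set
$V_{\rm ram}$ of \cite[VI.1.1]{MW} for the finitely many groups considered here.
We also assume that the set $V_f$ of its finite places generates the narrow
class group of $k$. Fix classes $c=(c_v)_{v\notin V}$ in $G^\vee$ and an
infinitesimal character $\nu$ of $G(k_\infty)$.

Let $L$ be $H_1$, $H_2$ or a small group. In the discrete part of its trace
formula, keep the representations which are unramified outside $V$ and whose
Satake parameters and infinitesimal character map to $(c,\nu)$. This defines a
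distribution $I^L$ on $L(k_V)$, where $k_V=\prod_{v\in V}k_v$. We define
$I^{\tG}$ in the same way. (As usual, automorphic spectra are taken modulo the
central subgroup $\R_{>0}^a$, where $a$ is the dimension of the centre.) By
definition, each term of $I^L$ or $I^{\tG}$ comes from a discrete automorphic
representation of a Levi subgroup of $L$ or $G$ whose family maps to $c$. The
term of $I^L$ indexed by $L$ itself is the trace on the $(c,\nu)$-part $R^L$ of
the discrete spectrum.

The stabilisation theorem \cite[X.8.1]{MW}, due to Arthur in the untwisted case,
provides stable distributions $S^L$ such that
\begin{align}
I^L(h)&=S^L(h)+\sum_{L'}\iota(L,L')\,S^{L'}(h^{L'}),\label{E:st}\\
I^{\tG}(f)&=\iota_1\,S^{H_1}(f^{H_1})+\iota_2\,S^{H_2}(f^{H_2}),
\qquad\iota_1,\iota_2>0.\label{E:tw}
\end{align}
Test functions are finite under a maximal compact subgroup at infinity. In
\eqref{E:st}, $L'$ runs over the proper elliptic endoscopic data of $L$ which
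are unramified outside $V$, split or not, and $S^{L'}$ is again the part lying
over $(c,\nu)$. In \eqref{E:tw} we have used Lemma~\ref{L:endo}. (The formula of
\cite{MW} is stated for a $K$-space, and we take the test function to be zero on
the components other than $\tG$.)

For a test function $h$ on $L(k_V)$, let $\bar h$ be the average of its
conjugates under representatives of the finite group
$\prod_{v\in V_f}L_{\rm ad}(k_v)/L(k_v)$. It has the same stable orbital
integrals as $h$. Separating endoscopic terms by the action of the adjoint group
is a device from \cite{LL}, used also in \cite[X]{MW}.

\begin{lemma}\label{L:stable}
Assume that $r(c)$ is not automorphic. Then $I^{\tG}=0$, and
$S^{H_i}(h)=\tr R^{H_i}(\bar h)$ for $i=1,2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:easy}, $c$ does not come from an automorphic family of $G$
or of a small group. Hence $I^{\tG}=0$, $I^L=0$ for small $L$, and
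$I^{H_i}=\tr R^{H_i}$. It is therefore enough to prove that
$S^L(h)=I^L(\bar h)$ whenever $L$ is $H_1$, $H_2$ or small. We do so by
induction on $\dim L$, applying \eqref{E:st} to $\bar h$.

Let $(L',\mathcal L',s)$ be a datum in the sum. As $L$ is split,
$\mathcal L'\subset L^\vee\times\cW_k$ centralises $s$. Let $s_{\rm sc}$ be an
element of the simply connected group $L^\vee_{\rm sc}$ with the same image as
$s$ in the adjoint group. The commutator with $s_{\rm sc}$ defines a
homomorphism
\[ \epsilon:\cW_k=\mathcal L'/L'^\vee\longrightarrow Z(L^\vee_{\rm sc}), \]
unramified outside $V$. Its restriction $\epsilon_v$ to $\cW_{k_v}$ corresponds
to a character of $L_{\rm ad}(k_v)$, which is nontrivial if $\epsilon_v$ is.
Under $L_{\rm ad}(k_v)$, the transfer factor transforms by this character or its
inverse \cite[I.2.7]{MW}. So the transfer of $\bar h$ to $L'$ is zero unless
$\epsilon_v=1$ for all $v\in V_f$.

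In that case $\epsilon$ factors through the narrow class group and kills its
generators, so $\epsilon=1$. The centraliser of $s_{\rm sc}$ is connected
\cite[\S8]{St}, and hence $\mathcal L'=L'^\vee\times\cW_k$. Conjugating $s$ into
$T'^\vee$, we see that $L'$ is a small group of smaller dimension than $L$. By
induction $S^{L'}=0$. All terms of the sum thus vanish, and
$I^L(\bar h)=S^L(\bar h)=S^L(h)$.
\end{proof}

\subsection{\bf End of the proof}

\begin{proof}[Proof of Theorem~\ref{T:H}]
By (F1) and Proposition~\ref{P:easy}, it suffices to show that $r(c(\pi))$ is
automorphic when $\pi$ is a cuspidal representation of $H_i(\A)$. Twisting $\pi$
by $|\lambda|^z$ twists this family by $|\cdot|^z$, so we may assume that $\pi$
is trivial on the central subgroup $\R_{>0}$. Choose $V$ as above, with $\pi$
unramified outside $V$. Let $(c,\nu)$ be the image of the Satake parameters and
infinitesimal character of $\pi$. Then $\pi$ occurs in $R^{H_i}$.

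Suppose that $r(c)$ is not automorphic. For each $v\in V_f$, take $f_v$,
$h_{1,v}$ and $h_{2,v}$ from Proposition~\ref{P:finite}, with $K$ so small that
$\pi_v$ has a nonzero vector fixed by $K\cap H_i(k_v)$. For irreducible
$\tau_v$, the number $\tr\tau_v(\bar h_{j,v})$ is an average of the traces of
$h_{j,v}$ on $\tau_v$ and its conjugates. It is therefore nonnegative, and it is
positive for $j=i$ and $\tau_v=\pi_v$. For $j=1,2$ put
\[ \Theta_j=\iota_j\sum_{\tau}\Bigl(\,\prod_{v\in V_f}
\tr\tau_v(\bar h_{j,v})\Bigr)\Theta_{\tau_\infty}, \]
where $\tau$ runs over the irreducible summands of $R^{H_j}$, counted with
multiplicity. The level is bounded and only finitely many infinitesimal
characters lie over $\nu$, so the sum is finite by Harish-Chandra's finiteness
theorems.

By Lemma~\ref{L:stable} we have
\[ \Theta_j(h_\infty)=\iota_j\,S^{H_j}\Bigl(h_\infty\otimes
\bigotimes_{v\in V_f}h_{j,v}\Bigr), \]
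so $\Theta_j$ is stable. By the same lemma $I^{\tG}=0$, and \eqref{E:tw} applied
to $f_\infty\otimes\bigotimes_vf_v$ reads
\[ \Theta_1(f_\infty^{H_1})+\Theta_2(f_\infty^{H_2})=0. \]
Proposition~\ref{P:infinite} shows that all coefficients of $\Theta_i$ vanish.
But the coefficient of $\Theta_{\pi_\infty}$ is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (i) is the case $i=1$ of Theorem~\ref{T:H}. The tensor product in (ii) is
the composite of the surjection $\GL_2(\C)\times\GSp_4(\C)\to H_2^\vee$ with
$r$. It is functorial by Lemma~\ref{L:pull} and the case $i=2$.

It remains to restate this in terms of $\GL_4$. A cuspidal representation of
$\GL_4$ of symplectic type, that is, one whose exterior square $L$-function has
a pole at $s=1$, is a weak lifting from $\SO_5=\PGSp_4$ \cite{GRS}. So the
result just proved applies to it. A non-cuspidal isobaric representation of
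symplectic type is a sum of two representations of $\GL_2$. For it we need only
Ramakrishnan's lifting from $\GL_2\times\GL_2$ to $\GL_4$ \cite{R}, which is
also a case of Lemma~\ref{L:pull} and (F2).
\end{proof}

\end{document}
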